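\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}
\newcommand{\nc}{\newcommand}
\nc{\dmo}{\DeclareMathOperator}
\dmo{\End}{End}\dmo{\Hom}{Hom}\dmo{\Ext}{Ext}\dmo{\Ker}{Ker}
\dmo{\stab}{stab}\dmo{\fmod}{mod}\dmo{\nil}{nil}\dmo{\coh}{coh}
\dmo{\rk}{rk}\dmo{\tr}{tr}\dmo{\Ph}{Ph}
\nc{\Db}{\mathrm{D}^{\mathrm b}}
\nc{\cA}{\mathscr{A}}\nc{\cB}{\mathscr{B}}\nc{\cC}{\mathscr{C}}
\nc{\cD}{\mathscr{D}}\nc{\cF}{\mathscr{F}}\nc{\cH}{\mathscr{H}}
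\nc{\cK}{\mathscr{K}}\nc{\cN}{\mathscr{N}}\nc{\cW}{\mathscr{W}}
\nc{\bbC}{\mathbb{C}}\nc{\bbL}{\mathbb{L}}\nc{\bbP}{\mathbb{P}}
\nc{\bbQ}{\mathbb{Q}}\nc{\bbR}{\mathbb{R}}\nc{\bbX}{\mathbb{X}}
\nc{\bbZ}{\mathbb{Z}}
\nc{\unit}{\mathbf{1}}\nc{\inv}{^{-1}}
\nc{\Kl}{\cK_\lambda}\nc{\Hl}{H_\lambda}\nc{\Cl}{C_\lambda}

\begin{document}

\title{Homological residue fields without simple objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the homological residue fields of the stable category of a finite-dimensional Hopf algebra need not have finite length, and that the residue objects need not be compact. For the tensor cube of the nine-dimensional Taft algebra, the residue fields over a general closed point contain no finitely presented simple object at all.
\end{abstract}

\subjclass[2020]{18G80; 16T05, 16G70}
\keywords{Homological residue field, residual regularity, Taft algebra, weighted projective line}

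\maketitle

\section{Introduction}

The homological residue fields of Balmer, Krause and Stevenson~\cite{BKS19,Bal20} are abelian categories attached to the points of a tensor-triangulated category. They are built so as to have no non-trivial Serre ideal of finitely presented objects. The construction uses Zorn's Lemma and gives no bound on their size. One would like them to be small: finitely presented objects should have finite length and, at a regular point, the injective hull of the unit should come from a compact object.

The second property is called \emph{residual regularity} by Van Rooy~\cite{VR26}, following a proposal of Balmer. For a commutative noetherian ring it is ordinary regularity, by the computation of residue objects in~\cite{BC21}. Van Rooy expects it for the stable module category of every finite group, on the grounds that this category is strongly generated. The same grounds apply to the stable category $\stab(H)$ of any finite-dimensional Hopf algebra~$H$, and homological primes make sense in that generality~\cite{NVY25}. So we ask: do the homological residue fields of $\stab(H)$ always have finite length, and are the residue objects at closed points always compact?

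We answer both questions in the negative. For a complex root of unity~$q\neq1$, let $T_q$ be the Taft algebra. Consider
\begin{equation}\label{eq:H}
H=T_{q_1}\otimes T_{q_2}\otimes T_{q_3}
\end{equation}
and let $a_j$ be the order of~$q_j$. The projective spectrum of the cohomology of~$H$ is~$\bbP^2$. When the $q_j$ are equal, $H$ is a quantum elementary abelian group, for which Pevtsova and Witherspoon~\cite{PW15} classified the thick tensor-ideals by means of~$\bbP^2$, just as for a finite group. The residue fields behave very differently.

\begin{Thm*}[Theorem~\ref{thm:main}]
Let $\lambda\in\bbP^2(\bbC)$ have non-zero coordinates and let $\cA$ be the finitely presented part of a homological residue field of $\stab(H)$ over~$\lambda$.
\begin{enumerate}
\item[(a)] If $\frac1{a_1}+\frac1{a_2}+\frac1{a_3}>1$ then every object of~$\cA$ has finite length.
\item[(b)] If $\frac1{a_1}+\frac1{a_2}+\frac1{a_3}=1$ and $q_1q_2q_3=1$ then $\cA$ has no simple object.
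\end{enumerate}
\end{Thm*}

Part~(b) applies to $T_q^{\otimes3}$ for $q$ of order three. It says that every non-zero object of~$\cA$, for instance the unit, contains a densely ordered chain of subobjects. This has consequences for residue objects, and for the search for monoidal substitutes for $\pi$-points.

\begin{Thm*}[Corollaries~\ref{cor:object} and~\ref{cor:functor}]
In case~{\rm(b)}, the residue objects over~$\lambda$ have no non-zero compact summand. Moreover, the point~$\lambda$ is not detected by any monoidal exact functor from $\stab(H)$ to a Hom-finite Krull--Schmidt triangulated category with finitely many indecomposables.
\end{Thm*}

Residue fields of infinite length then also occur for some small quantum Borel algebras; see Example~\ref{exa:Borel}. Our examples are not braided. They show that strong generation and noetherian cohomology do not force residual regularity in the monoidal setting, but they do not decide the symmetric case considered in~\cite{VR26}.

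\smallbreak
Here is the idea. The fibre of $\stab(H)$ over~$\lambda$ is the singularity category of a hypersurface that is itself a Hopf algebra, as in Negron--Pevtsova~\cite{NP23}. In case~(b) this fibre is the $2$-periodic derived category of a weighted projective line of genus one. Its indecomposable objects have slopes, and it turns out that the slope is read off from the argument of the quantum dimension. Tensoring with an object therefore \emph{rotates} the circle of slopes, usually by an irrational angle. A simple object in a residue field would single out a finite set of slopes stable under these rotations, which is absurd.

That simple objects have a slope is a variant of a theorem of Reiten and Ringel~\cite{RR06} on large modules over tubular algebras. Dense chains in the functor categories of those algebras are also known; see Harland--Prest~\cite{HP15}. The new point is that such chains survive in a quotient by a \emph{maximal} Serre ideal.

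\smallbreak
Section~\ref{sec:background} collects the results that we quote. We describe the fibre in Section~\ref{sec:fibre}, study slopes in Section~\ref{sec:slopes} and prove the above theorems in Section~\ref{sec:fields}.

\section{Background on Serre ideals and triangle singularities}
\label{sec:background}

All triangulated categories below are essentially small unless stated otherwise. Tensor products are exact in each variable and are not assumed symmetric.

\begin{Rec}\label{rec:mod}
For a triangulated category~$\cK$, let $\fmod\cK$ be the abelian category of finitely presented contravariant functors on~$\cK$. The Yoneda embedding $X\mapsto\hat X=\Hom(-,X)$ is homological. Every exact functor $F$ between triangulated categories extends to an exact functor $\hat F$ between their module categories. If $\cK$ is monoidal, this gives exact functors $M\mapsto X\otimes M\otimes Y$ on $\fmod\cK$, for $X,Y\in\cK$. If $\cK$ is pivotal, with duality $(-)^*$, then
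\begin{equation}\label{eq:action}
(X\otimes M\otimes Y)(T)\cong M(X^*\otimes T\otimes Y^*),
\end{equation}
since both sides are right exact in~$M$ and agree on representables.

A \emph{Serre ideal} is a Serre subcategory of $\fmod\cK$ stable under all the functors $X\otimes-\otimes Y$. A \emph{homological prime} is a maximal proper Serre ideal~$\cB$. Every proper Serre ideal is contained in one. We call $\fmod\cK/\cB$ the \emph{residue field} at~$\cB$; it is the finitely presented part of the category considered in~\cite{BKS19}. We write $\bar M$ and $\bar X$ for the images of $M$ and~$\hat X$ in a Serre quotient.

Suppose that $\cK$ is the category of compact objects in a compactly generated category. The injective hull of~$\bar\unit$ in the ind-completion of the residue field comes from a pure-injective object~$E_{\cB}$, the \emph{residue object}; see~\cite{Kra00} and~\cite[\S\,3]{BKS19}. We only use that $\Hom(M,\hat E_{\cB})=0$ for all $M\in\cB$.
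\end{Rec}

\begin{Rem}\label{rem:quotient}
Two properties of Serre quotients will be needed. Every subquotient of~$\bar M$ is the image of a subquotient of~$M$. Also, if $\bar M_1\cong\bar M_2$ then $M_1$ and~$M_2$ have a common subquotient~$M_3$ with $\bar M_3\cong\bar M_1$. Indeed, the isomorphism is represented by a map from a subobject of~$M_1$ to a quotient of~$M_2$, and we take its image.
\end{Rem}

\begin{Rec}\label{rec:triangle}
Let $a_1,a_2,a_3\geq2$ and $\lambda_1,\lambda_2,\lambda_3\in\bbC^\times$. The triangle singularity
\[
A=\bbC[x_1,x_2,x_3]/(\lambda_1x_1^{a_1}+\lambda_2x_2^{a_2}+\lambda_3x_3^{a_3})
\]
is graded by the abelian group $\bbL$ with generators $\vec x_j=\deg x_j$ and relations $a_1\vec x_1=a_2\vec x_2=a_3\vec x_3=:\vec c$. Let $\cD$ be its graded singularity category, that is, the bounded derived category of finitely generated $\bbL$-graded modules modulo perfect complexes. We quote the following from~\cite{KLM13}; for~(b) see also~\cite{FU11}.
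\begin{enumerate}
\item[(a)] The degree shift $(\vec c\,)$ is isomorphic to~$[2]$. The Serre functor of~$\cD$ is $(\vec\omega)[1]$, where $\vec\omega=\vec c-\vec x_1-\vec x_2-\vec x_3$.
\item[(b)] There is a full exceptional collection in~$\cD$ consisting of simple modules~$\bbC(\vec\ell\,)$. In particular, the simple modules generate $\cD$ under shifts and cones.
\item[(c)] If $\sum1/a_j\geq1$ then $\cD\simeq\Db(\cH)$ for a Hom-finite hereditary abelian category~$\cH$. If $\sum1/a_j>1$ then $\cH$ is the category of finite-dimensional representations of a Dynkin quiver. If $\sum1/a_j=1$ then $\cH=\coh\bbX$, where $\bbX$ is the weighted projective line of type $(a_1,a_2,a_3)$.
\end{enumerate}
\end{Rec}

\begin{Rec}\label{rec:tubular}
Suppose that $\sum1/a_j=1$. Every non-zero $X\in\coh\bbX$ has a rank and a degree, not both zero, and a slope $\deg X/\rk X\in\bbQ\cup\{\infty\}$. The following facts are due to Geigle--Lenzing~\cite{GL87} and Lenzing--Meltzer~\cite{LM93}.
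\begin{enumerate}
\item[(a)] The space $\Ext^1(X,Y)$ is dual to $\Hom(Y,\tau X)$, for an autoequivalence $\tau$ that preserves rank and degree.
\item[(b)] The Grothendieck group is generated by the structure sheaf~$\mathcal O$, of degree zero, and the simple sheaves. The simple sheaves at any given point are permuted transitively by~$\tau$, and the sum of their classes does not depend on the point.
\item[(c)] For each $\mu\in\bbQ\cup\{\infty\}$, the semistable sheaves of slope~$\mu$ form a non-zero subcategory $\cH_\mu$ closed under kernels, cokernels and extensions. Its objects are iterated extensions of stable sheaves, which have endomorphism ring~$\bbC$.
\item[(d)] Every indecomposable sheaf is semistable, and $\Hom(\cH_\mu,\cH_{\nu})=0$ for $\mu>\nu$.
\item[(e)] For each~$\mu$, some autoequivalence of $\Db(\coh\bbX)$ maps $\cH_\mu$ onto the category $\cH_\infty$ of torsion sheaves.
\end{enumerate}
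It follows that, for $\mu\neq\nu$, the categories $\cH_\mu$ and $\cH_\nu$ generate $\Db(\coh\bbX)$ as a thick subcategory. Indeed, by~(e) it suffices to see that the torsion sheaves and any one non-zero vector bundle generate. This holds because the quotient of $\Db(\coh\bbX)$ by the torsion sheaves is the bounded derived category of the function field.
\end{Rec}

\section{The fibre over a closed point}
\label{sec:fibre}

From now on $H$ is as in~\eqref{eq:H}, with $\sum1/a_j\geq1$. We view $\cK=\stab(H)$ as the quotient of $\Db(\fmod H)$ by the perfect complexes. We fix $\lambda=(\lambda_1:\lambda_2:\lambda_3)$ with all $\lambda_j\neq0$.

\begin{Cons}\label{cons:fibre}
Let $G$ be the product of cyclic groups $\langle g_j\rangle$ of order~$a_j$. Let $Q=\bbC[x_1,x_2,x_3]\rtimes G$, where $g_jx_jg_j\inv=q_jx_j$ and $g_i$ commutes with~$x_j$ for $i\neq j$. This is a Hopf algebra in which $g_j$ is grouplike and $\Delta x_j=x_j\otimes1+g_j\otimes x_j$. The square of the antipode is conjugation by the grouplike element
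\[
\gamma=(g_1g_2g_3)\inv.
\]
The elements $z_j=x_j^{a_j}$ are central and primitive, and $H=Q/(z_1,z_2,z_3)$. So
\[
\Hl:=Q/(\lambda_1z_1+\lambda_2z_2+\lambda_3z_3)=A\rtimes G
\]
is a Hopf algebra, and $H$ is its quotient by the central regular sequence $z_1,z_2$.

Let $\nil\Hl$ be the category of finitely generated $\Hl$-modules killed by a power of $(z_1,z_2)$. These are the iterated extensions of characters of~$G$. They form a rigid monoidal category, with a pivotal structure given by~$\gamma$. Tensoring with a finite-dimensional module, on either side, preserves finitely generated projectives. Hence the objects of $\Db(\nil\Hl)$ that are perfect over~$\Hl$ form a two-sided thick ideal. We define $\Kl$ as the quotient of $\Db(\nil\Hl)$ by this ideal. It is a pivotal triangulated category.

We may identify $\Kl$ with the full triangulated subcategory of the singularity category of~$\Hl$ generated by the characters of~$G$. Indeed, $\Db(\nil\Hl)\to\Db(\fmod\Hl)$ is fully faithful by the Artin--Rees Lemma. It remains so modulo perfect complexes, because a map from a perfect complex~$P$ to an object of $\Db(\nil\Hl)$ factors through the Koszul complex of~$P$ on suitable powers of $z_1$ and~$z_2$.
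\end{Cons}

A graded $A$-module is an $\Hl$-module, with $g_j$ acting by $q_j^{\ell_j}$ in degree $\sum\ell_i\vec x_i$. This remembers the grading modulo~$\vec c$. By Recollection~\ref{rec:triangle}\,(b) we obtain an exact functor $\Phi\colon\cD\to\Kl$. Morphisms in both singularity categories are stable morphisms of maximal Cohen--Macaulay modules~\cite{Buc21}. Decomposing them by degree gives
\begin{equation}\label{eq:orbit}
\Hom_{\Kl}(\Phi X,\Phi Y)=\bigoplus_{m\in\bbZ}\Hom_{\cD}(X,Y(m\vec c\,))\cong\bigoplus_{m\in\bbZ}\Hom_{\cD}(X,Y[2m]).
\end{equation}
We also have $\Phi(X[2])\cong\Phi X$. We identify $\cD$ with $\Db(\cH)$. The next lemma is a version of the description of root categories in~\cite{PX97,Kel05}.

\begin{Lem}\label{lem:root}
Let $\cW\subseteq\cH$ be closed under kernels, cokernels and extensions. Then the objects isomorphic to $\Phi(X_0\oplus X_1[1])$ with $X_0,X_1\in\cW$ form a triangulated subcategory $\Kl(\cW)$ of~$\Kl$. We have $\Kl(\cH)=\Kl$. This category is Hom-finite and Krull--Schmidt, and its indecomposables are the $\Phi X$ and $\Sigma\Phi X$ for $X\in\cH$ indecomposable.
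\end{Lem}

\begin{proof}
The subcategory $\Kl(\cW)$ is closed under sums and under~$\Sigma^{\pm1}$. Let $X\in\cW$ and $Y=Y_0\oplus Y_1[1]$ with $Y_i\in\cW$. As $\cH$ is hereditary, only $m=0$ contributes to~\eqref{eq:orbit}, so every map $\Phi X\to\Phi Y$ comes from~$\cD$. Its cone in~$\cD$ is the sum of its shifted cohomology objects, which lie in~$\cW$. Hence its cone in~$\Kl$ lies in~$\Kl(\cW)$. By the octahedral axiom, the cone of a map $\Phi X_0\oplus\Sigma\Phi X_1\to\Phi Y$ is obtained by taking two such cones in succession, up to suspension. This proves the first claim.

The triangulated subcategory $\Kl(\cH)$ contains the characters of~$G$, so it is all of~$\Kl$. The rest follows from~\eqref{eq:orbit}, which gives $\End(\Phi X)=\End(X)$ for $X\in\cH$.
\end{proof}

\begin{Lem}\label{lem:unit}
We have $\End_{\Kl}(\unit)=\bbC$.
\end{Lem}

\begin{proof}
Let $V$ be the span of $x_1,x_2,x_3$. The Tate resolution shows that $\Ext_A^*(\bbC,\bbC)\cong\Lambda(V^*)\otimes\bbC[u]$ as a graded $G$-module, with $u$ invariant of degree two. Since $\Lambda(V^*)^G=\bbC$, the space $\Ext^{2n}_{\Hl}(\bbC,\bbC)$ is one-dimensional for all $n\geq0$. As $\Hl$ is Gorenstein, it equals $\Hom_{\Kl}(\unit,\Sigma^{2n}\unit)$ for large~$n$. Finally, $\Sigma^2\unit\cong\unit$.
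\end{proof}

Restriction along $\Hl\to H$ is monoidal and has left adjoint $H\otimes^{\mathrm L}_{\Hl}-$. Both functors preserve bounded complexes and perfect complexes, thanks to the Koszul resolution of~$H$. So they induce an adjunction
\[
L\colon\Kl\rightleftarrows\cK\colon F
\]
with $F$ monoidal. By rigidity we have the projection formula
\begin{equation}\label{eq:projection}
L(FX\otimes W\otimes FY)\cong X\otimes LW\otimes Y,
\end{equation}
naturally in all variables. Set $\Cl=L\unit$. We say that a homological prime $\cB$ of~$\cK$ \emph{lies over}~$\lambda$ if $\hat\Cl\notin\cB$.

\begin{Rem}
This agrees with the usual meaning. The cohomological support of~$\Cl$ is the closed point $\lambda\in\bbP^2$, and $FX\neq0$ if and only if $\lambda$ belongs to the support of~$X$; see~\cite{AB00,NP23}. We shall not need these facts.
\end{Rem}

\begin{Lem}\label{lem:Koszul}
The following hold.
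\begin{enumerate}
\item[(a)] Every $W\in\Kl$ is a direct summand of~$FLW$.
\item[(b)] Let $\cB$ be a Serre ideal of $\fmod\cK$ containing $\Ker\hat F$. Then $\bar\Cl$ has a filtration in $\fmod\cK/\cB$ with factors $\bar\unit$, $\Sigma\bar\unit$, $\Sigma\bar\unit$ and~$\Sigma^2\bar\unit$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $X\in\cH$, multiplication by~$z_j$ on~$\Phi X$ comes from a map $X\to X(\vec c\,)\cong X[2]$ in~$\cD$, which vanishes. By Lemma~\ref{lem:root}, the central element~$z_j$ acts by zero on every object of~$\Kl$. Now $FLW$ is the Koszul complex of~$W$ on $z_1,z_2$, obtained by taking the cone of~$z_1$ and then that of~$z_2$. This gives~(a).

In $\Db(\nil\Hl)$, the restriction of $H\otimes^{\mathrm L}_{\Hl}\bbC$ is the Koszul complex of the trivial module, whose differential is zero. Hence $H\otimes^{\mathrm L}_{\Hl}\bbC$ has trivial homology modules of dimensions $1,2,1$, and its truncation triangles split after restriction. Their connecting maps are thus killed by~$F$ and become zero in $\fmod\cK/\cB$. This gives~(b).
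\end{proof}

We now compare Serre ideals along the adjunction, in the manner of~\cite[\S\,6]{BKS19} and of its non-symmetric version in~\cite{BC21}.

\begin{Lem}\label{lem:transfer}
Homological primes over~$\lambda$ exist. Let $\cB$ be any Serre ideal of $\fmod\cK$ with $\hat\Cl\notin\cB$.
\begin{enumerate}
\item[(a)] The preimage $\cB'=\hat L\inv(\cB)$ is a proper Serre ideal of $\fmod\Kl$, and $L$ induces a faithful exact functor $\bar L\colon\fmod\Kl/\cB'\to\fmod\cK/\cB$.
\item[(b)] If $\cB$ is maximal then $\cB=\hat F\inv(\cB')\supseteq\Ker\hat F$. So $F$ induces a faithful exact functor $\bar F\colon\fmod\cK/\cB\to\fmod\Kl/\cB'$, and $\bar L\bar F\cong-\otimes\Cl$.
\end{enumerate}
\end{Lem}

\begin{proof}
The Serre ideal $\Ker\hat F$ is proper by Lemma~\ref{lem:unit}. Any homological prime containing it lies over~$\lambda$, by Lemma~\ref{lem:Koszul}\,(b).

By~\eqref{eq:projection}, the Serre subcategory $\cB'$ is stable under tensoring on both sides with objects~$FX$. It is therefore an ideal, by Lemma~\ref{lem:Koszul}\,(a). It does not contain~$\hat\unit$, which proves~(a). Again by~\eqref{eq:projection} we have $\hat L\hat F\cong-\otimes\Cl$, so $\cB$ is contained in the proper Serre ideal $\hat F\inv(\cB')$. This proves~(b).
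\end{proof}

\section{Slopes and quantum dimensions}
\label{sec:slopes}

\begin{Conv}\label{conv:tubular}
In this section we assume that $\sum1/a_j=1$ and $q_1q_2q_3=1$. For instance, one can take $q_j=e^{2\pi i/a_j}$ with $(a_1,a_2,a_3)$ one of $(3,3,3)$, $(2,4,4)$ and~$(2,3,6)$.
\end{Conv}

The two quantum dimensions of a complex $W\in\Db(\nil\Hl)$ are
\[
Z(W)=\sum_n(-1)^n\tr\big(\gamma\mid\mathrm H^n(W)\big)
\]
and the same expression with~$\gamma\inv$, which is the complex conjugate of~$Z(W)$. They are given by composites $\unit\to\unit$ of evaluations and coevaluations. By Lemma~\ref{lem:unit} they depend only on the isomorphism class of~$W$ in~$\Kl$. Thus $Z$ is a function on~$\Kl$, additive on exact triangles.

\begin{Lem}\label{lem:charge}
There is an $\bbR$-linear isomorphism $\bbR^2\to\bbC$ that maps $(\rk X,\deg X)$ to $Z(\Phi X)$ for all $X\in\cD$. In particular, $Z(T)\neq0$ for every indecomposable $T\in\Kl$.
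\end{Lem}

\begin{proof}
We have $Z(\Phi\,\bbC(\vec\ell\,))=\prod q_j^{\ell_j}$ for $\vec\ell=\sum\ell_j\vec x_j$. These modules generate the Grothendieck group of~$\cD$. Since $q_1q_2q_3=1$, it follows that $Z\Phi$ is invariant under~$(\vec\omega)$. By uniqueness of the Serre functor, $(\vec\omega)$ corresponds to~$\tau$. By Recollection~\ref{rec:tubular}\,(b), a $\tau$-invariant additive function is determined by its values on~$\mathcal O$ and on one simple sheaf. Hence $Z\Phi=\alpha\rk+\beta\deg$ for some $\alpha,\beta\in\bbC$. The values of $Z\Phi$ include~$1$ and a non-real~$q_j$, so $\alpha$ and~$\beta$ are linearly independent over~$\bbR$. The last claim follows from Lemma~\ref{lem:root}.
\end{proof}

For an indecomposable $T\in\Kl$ we can now define two points of the unit circle~$S^1$:
\[
\varphi(T)=\frac{Z(T)}{|Z(T)|}
\qquad\text{and}\qquad
\rho(T)=\varphi(T)^2=Z(T)\big/\,\overline{Z(T)}.
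\]
By Lemma~\ref{lem:charge}, two indecomposables have the same~$\rho$ if and only if they come from sheaves of the same slope. Duality swaps the two quantum dimensions, so $\rho(T^*)=\rho(T)\inv$. Let $\langle-,-\rangle$ be the real skew form on~$\bbC$ that corresponds to the form $rd'-dr'$ on pairs $(r,d),(r',d')\in\bbR^2$.

\begin{Lem}\label{lem:half}
Let $T,Y\in\Kl$ be indecomposable. If $\Hom(T,Y)\neq0$ then $\langle Z(T),Z(Y)\rangle\geq0$.
\end{Lem}

\begin{proof}
Suspending both objects if necessary, we may assume that $T=\Phi X$ for a sheaf~$X$. If $Y=\Phi X'$ for a sheaf~$X'$ then $\Hom(X,X')\neq0$, so the slope of~$X$ is at most that of~$X'$. If $Y=\Sigma\Phi X'$ then $\Ext^1(X,X')\neq0$, so $\Hom(X',\tau X)\neq0$. In this case the inequality of slopes is reversed, and $Z(Y)=-Z(\Phi X')$.
\end{proof}

The partial trace computation in the next proof is familiar from the theory of pivotal fusion categories.

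\begin{Lem}\label{lem:rotation}
Let $X,Y\in\Kl$ be indecomposable. Every indecomposable summand~$T$ of $X\otimes Y$ satisfies $\rho(T)=\rho(X)\rho(Y)$. Moreover, there is an indecomposable~$W$ such that $\rho(W)$ has infinite order.
\end{Lem}

\begin{proof}
Write $d_l$ and $d_r$ for the left and right quantum dimensions, so that $\rho$ is $d_l/d_r$ or its inverse, according to conventions. Suppose first that $\End(X)=\End(Y)=\bbC$. Let $e\in\End(X\otimes Y)$ be an idempotent with image~$T$. Its left partial trace over~$X$ is a scalar~$s$ on~$Y$, and its right partial trace over~$Y$ is a scalar~$t$ on~$X$. Closing up the remaining strand gives
\[
d_l(T)=s\,d_l(Y),\qquad d_r(T)=t\,d_r(X),\qquad s\,d_r(Y)=t\,d_l(X).
\]
The last equality evaluates in two ways the trace of~$e$ with $X$ closed on the left and $Y$ on the right. All these dimensions are non-zero by Lemma~\ref{lem:charge}, and the claim follows.

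In general, consider the objects all of whose indecomposable summands~$T$ satisfy $\rho(T)=\rho(X)\rho(Y)$. They form either the zero subcategory or some $\Kl(\cH_\mu)$, hence a triangulated subcategory by Lemma~\ref{lem:root}. Up to suspension, each of $X$ and~$Y$ is an iterated extension of objects $\Phi X'$ with $X'$ stable of the same slope. So the first case implies that this subcategory contains $X\otimes Y$.

Finally, $\rho$ takes infinitely many values, one for each slope. They lie in the number field $\bbQ(q_1,q_2,q_3)$, which contains only finitely many roots of unity.
\end{proof}

\begin{Cons}
For $M\in\fmod\Kl$, let $\Ph(M)\subseteq S^1$ be the closure of the set of phases $\varphi(T)$ of the indecomposables $T$ with $M(T)\neq0$. It is non-empty if $M\neq0$. For $\theta\in S^1$ we have a Serre subcategory
\[
\cN_\theta=\big\{\,M\in\fmod\Kl\ \big|\ z^2\neq\theta\text{ for all }z\in\Ph(M)\,\big\}.
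\]
Let $\cA'$ be the quotient of $\fmod\Kl$ by a proper Serre ideal, and let $\cA'_\theta$ be the Serre subcategory generated by the image of~$\cN_\theta$. For $X,Y\in\Kl$ indecomposable, \eqref{eq:action} and Lemma~\ref{lem:rotation} give $X\otimes\cN_\theta\otimes Y\subseteq\cN_{\rho(X)\rho(Y)\theta}$. By exactness,
\begin{equation}\label{eq:rotate}
X\otimes\cA'_\theta\otimes Y\subseteq\cA'_{\rho(X)\rho(Y)\theta}.
\end{equation}
\end{Cons}

\begin{Lem}\label{lem:slope}
For every simple object $S$ of~$\cA'$, there is exactly one $\theta=\theta(S)$ in~$S^1$ such that $S\notin\cA'_\theta$.
\end{Lem}

\begin{proof}
Call $M\in\fmod\Kl$ a \emph{lift} of~$S$ if $\bar M\cong S$. By Remark~\ref{rem:quotient}, the non-empty closed sets $\Ph(M)$, for $M$ a lift, form a downward directed family. Their intersection~$P$ is non-empty by compactness. By the same remark and the simplicity of~$S$, we have $S\in\cA'_\theta$ if and only if $S$ has a lift in~$\cN_\theta$. By directedness, this happens if and only if neither square root of~$\theta$ lies in~$P$. So we must show that any $z,z'\in P$ satisfy $z'=\pm z$.

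Suppose not. Then the condition $\langle z,v\rangle\langle z',v\rangle<0$ defines a non-empty open set of real lines $\bbR v\subset\bbC$. This set contains the lines of two distinct rational slopes $\mu$ and~$\nu$. Let $Y$ be indecomposable in $\Kl(\cH_\mu)$ or in $\Kl(\cH_\nu)$. By Lemma~\ref{lem:half}, the set $\Ph(\hat Y)$ misses $z$ or~$z'$. Hence no lift of~$S$ is a subquotient of~$\hat Y$, and $S$ is not a subquotient of~$\bar Y$.

Now consider all $Y\in\Kl$ such that $S$ is not a subquotient of $\Sigma^n\bar Y$ for any $n\in\bbZ$. They form a thick subcategory, because $Y\mapsto\bar Y$ is homological and $S$ is simple. It contains $\Phi(\cH_\mu)$ and $\Phi(\cH_\nu)$, so it is all of~$\Kl$ by Recollection~\ref{rec:tubular}. But $S$ is a quotient of some~$\bar Y$, a contradiction.
\end{proof}

\begin{Prop}\label{prop:key}
Let $\cA'$ be the quotient of $\fmod\Kl$ by a proper Serre ideal. Then $\bar\unit$ does not belong to the Serre ideal of~$\cA'$ generated by the simple objects. In particular, $\bar\unit$ has infinite length.
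\end{Prop}

\begin{proof}
Suppose that it does. Since $\bar\unit\neq0$, there is at least one simple object. So the set
\[
\Theta=\{\,\theta\in S^1\mid\cA'_\theta\neq\cA'\,\}
\]
is non-empty by Lemma~\ref{lem:slope}.

We claim that $\Theta$ is finite. By assumption, every object of~$\cA'$ lies in the Serre subcategory generated by finitely many objects $X\otimes S\otimes Y$, with $S$ simple and $X,Y$ indecomposable. By~\eqref{eq:rotate}, such an object lies in $\cA'_\theta$ unless $\theta=\rho(X)\rho(Y)\theta(S)$. So each object of~$\cA'$ lies in $\cA'_\theta$ for all but finitely many~$\theta$. Apply this to $\bar\chi$ and $\Sigma\bar\chi$, for the finitely many characters $\chi$ of~$G$. The characters generate $\Kl$ as a triangulated category and $\Sigma^2\chi\cong\chi$. Hence, for all but finitely many~$\theta$, the Serre subcategory $\cA'_\theta$ contains $\bar Y$ for every $Y\in\Kl$, and so equals~$\cA'$. This proves the claim.

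Choose an indecomposable~$W$ with $\rho(W)$ of infinite order. As $Z(W)\neq0$, the unit is a summand of $W\otimes W^*$. So every $N\in\cA'$ is a summand of $W\otimes(W^*\otimes N)$. By~\eqref{eq:rotate}, the equality $\cA'_\theta=\cA'$ thus implies $\cA'_{\rho(W)\theta}=\cA'$. In other words, $\rho(W)\inv\Theta\subseteq\Theta$. This is impossible for a non-empty finite subset of~$S^1$.
\end{proof}

\begin{Rem}
Lemma~\ref{lem:charge} shows that $\unit$ is a summand of $X\otimes X^*$ for every non-zero $X\in\Kl$. So every non-zero object of the Hom-finite category~$\Kl$ is $\otimes$-faithful, as one asks of a field in~\cite{BKS19}. Nevertheless, by Proposition~\ref{prop:key}, no residue field of~$\Kl$ has a simple object.
\end{Rem}

\section{The residue fields}
\label{sec:fields}

We return to $\cK=\stab(H)$ and to a point $\lambda$ with non-zero coordinates.

\begin{Thm}\label{thm:main}
Let $\cB$ be a homological prime of~$\cK$ over~$\lambda$ and let $\cA=\fmod\cK/\cB$.
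\begin{enumerate}
\item[(a)] If $\sum1/a_j>1$ then every object of~$\cA$ has finite length.
\item[(b)] If $\sum1/a_j=1$ and $q_1q_2q_3=1$ then $\cA$ has no simple object. Consequently, every non-zero object of~$\cA$ has a chain of subobjects order-isomorphic to~$\bbQ$.
\end{enumerate}
\end{Thm}

\begin{proof}
Lemma~\ref{lem:transfer} provides a non-zero quotient $\cA'=\fmod\Kl/\cB'$ and faithful exact functors $\bar F\colon\cA\to\cA'$ and $\bar L\colon\cA'\to\cA$. Such functors reflect finite length.

In case~(a), the Hom-finite category $\Kl$ has finitely many indecomposables, by Lemma~\ref{lem:root} and Gabriel's Theorem. So $\fmod\Kl$ is the category of finite-dimensional modules over a finite-dimensional algebra. All objects of~$\cA'$, and hence of~$\cA$, then have finite length.

In case~(b), suppose that $S\in\cA$ is simple. As $\cB\supseteq\Ker\hat F$, we have the filtration of~$\bar\Cl$ in Lemma~\ref{lem:Koszul}\,(b). Tensoring with~$S$ is right exact, as one sees by presenting~$S$ by representables. So $\bar L\bar FS\cong S\otimes\Cl$ has length at most four, and $\bar FS$ has finite length. By maximality of~$\cB$, the unit of~$\cA$ lies in the Serre ideal generated by~$S$. Since $F$ is monoidal, the unit of~$\cA'$ lies in the Serre ideal generated by~$\bar FS$, hence in the one generated by the simple objects. This contradicts Proposition~\ref{prop:key}.

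So $\cA$ has no simple object. Between any two distinct nested subobjects there is therefore a third, which gives the last claim.
\end{proof}

\begin{Cor}\label{cor:object}
Under Convention~\ref{conv:tubular}, let $\cB$ be a homological prime over~$\lambda$. Then the residue object $E_{\cB}$ has no non-zero compact summand in the stable category of all $H$-modules. In particular, it is not compact.
\end{Cor}

\begin{proof}
Let $X$ be an indecomposable compact summand of~$E_{\cB}$. As $H$ is self-injective, $\cK$ has an Auslander--Reiten triangle $\Sigma\inv X\to Y\to T\to X$. The image~$M$ of $\hat T\to\hat X$ is a finitely presented simple functor. It embeds in~$\hat E_{\cB}$, so $M\notin\cB$ by Recollection~\ref{rec:mod}. Then $\bar M$ is simple, contradicting Theorem~\ref{thm:main}.
\end{proof}

\begin{Cor}\label{cor:functor}
Under Convention~\ref{conv:tubular}, let $R\colon\cK\to\cF$ be a monoidal exact functor. Suppose that $\hat\unit$ has finite length in $\fmod\cF$, for instance that $\cF$ is Hom-finite and Krull--Schmidt with finitely many indecomposables. Then $R(\Cl)=0$.
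\end{Cor}

\begin{proof}
Otherwise Lemma~\ref{lem:transfer}\,(a) applies to $\cB=\Ker\hat R$. We get a faithful exact functor $\fmod\Kl/\cB'\to\fmod\cF$ that maps $\bar\unit$ to the functor represented by~$R(\Cl)$. The latter has finite length, because $\Cl$ is an iterated extension of suspensions of~$\unit$. This contradicts Proposition~\ref{prop:key}.
\end{proof}

The phenomenon passes to larger Hopf algebras.

\begin{Cor}\label{cor:retract}
Under Convention~\ref{conv:tubular}, let $H'$ be a finite-dimensional Hopf algebra with Hopf algebra maps $H\to H'\to H$ whose composite is the identity. Then $\stab(H')$ has a residue field whose unit has infinite length.
\end{Cor}

\begin{proof}
By the Nichols--Zoeller Theorem, $H'$ is free over~$H$. So restriction along the two maps gives monoidal exact functors
\[
\Db(\fmod H)\xrightarrow{\ I\ }\stab(H')\xrightarrow{\ R\ }\cK,
\]
whose composite~$P$ is the Verdier quotient. Take a homological prime $\cB$ of~$\cK$ over~$\lambda$, and a homological prime $\cC$ of $\stab(H')$ containing $\hat R\inv(\cB)$. The functor $\hat P$ is a Serre quotient functor~\cite{Kra05}, so $\hat P\inv(\cB)$ is a homological prime with residue field $\fmod\cK/\cB$. It is contained in the proper Serre ideal $\hat I\inv(\cC)$, hence equal to it. Thus $\fmod\cK/\cB$ has a faithful exact functor to the residue field at~$\cC$ that preserves the unit. We conclude by Theorem~\ref{thm:main}.
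\end{proof}

\begin{Exa}\label{exa:Borel}
Let $q$ have order three and let $H'=u_q(\mathfrak b)$ be the small quantum Borel algebra of~$\mathfrak{sl}_n$ for $n\geq6$, with generators $E_i$ and~$K_i$. The generators with $i=1,3,5$ define a Hopf algebra map from $H=T_{q^2}^{\otimes3}$ to~$H'$. It has a retraction, which kills the remaining~$E_i$ and sends each~$K_i$ to the unique element of~$G$ that acts on $E_1,E_3,E_5$ as $K_i$ does. So $\stab(u_q(\mathfrak b))$ has a residue field of infinite length.
\end{Exa}

\begin{Rem}
Our method does not treat the case $\sum1/a_j<1$, nor the case where $\sum1/a_j=1$ and $q_1q_2q_3\neq1$. In the latter case the quantum dimension is no longer a function of rank and degree.
\end{Rem}

\end{document}
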